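\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Online Multi-Agent Contracts via Random Overpayment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the online multi-agent contract model of D\"utting, Feldman, Gal-Tzur and Kesselheim. A principal makes irrevocable offers to randomly available agents, and is measured against a prophet who knows in advance who is available. For submodular rewards, the optimal competitive ratio was known to lie between $9/4$ and $174$. We show that it lies between $3.3$ and $4.7$. Our policy hires a random sample of the agents that the prophet would use, and multiplies each payment by an independent random factor. It does not need to know the arrival order. The lower bound holds already for coverage rewards. For additive rewards we improve the known ratio from $20$ to $3$, so coverage rewards are strictly harder than additive ones. When every agent is small relative to the benchmark, we place the ratio for submodular rewards between $2.3$ and $3.2$.
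\end{abstract}

\section{Introduction}

A principal who recruits a team over time has to fix each agent's pay before she knows who else will join. If the agents are substitutes, each new hire lowers the marginal contributions of the earlier ones. An agent whose marginal contribution falls too far stops working, but still collects the promised share. The principal can protect herself by hiring fewer agents or by paying them more, and both remedies are costly.

D\"utting, Feldman, Gal-Tzur and Kesselheim~\cite{DFGK26} formulated this problem as a prophet inequality. Their main theorem gives a $174$-competitive policy for submodular rewards, and their strongest lower bound within this class is $9/4$. These bounds leave open whether the lack of foresight costs the principal a small factor or two orders of magnitude. We show that the factor is less than five, and we bring the upper and lower bounds to within a factor of $1.43$ of each other.

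\subsection{The Model}

We use the model of~\cite{DFGK26} without changes. There are $n$ agents, and agent $i$ is active with probability $p_i$, independently of the others. When an active agent arrives, the principal commits to a share $\alpha_i$ of the reward. Once all offers are made, each active agent decides whether to work, at cost $c_i$. If $S$ is the set that works in equilibrium, the principal earns $(1-\sum_i\alpha_i)f(S)$. The benchmark $OPT$ is the expected utility of the best contract for the realized set of active agents.

\subsection{Our Results}

\noindent\textbf{Main Result 1} (Theorem~\ref{thm:upper})\textbf{.}
For submodular $f$ there is a $4.7$-competitive online policy.
\medskip

The guarantee holds for an unknown, adversarial arrival order. It also covers agents of cost zero, which cost an additional factor of $2$ in~\cite{DFGK26}. Our second result limits the room for further improvement.

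\medskip
\noindent\textbf{Main Result 2} (Theorem~\ref{thm:lower})\textbf{.}
For coverage $f$, no online policy is $3.3$-competitive, even if the arrival order is known.
\medskip

The method has three further consequences.
\begin{itemize}
\item If every agent satisfies $f(\{i\})\le\eps\cdot OPT$, the optimal ratio is between $2.3$ and $3.2+O(\eps)$ (Appendix~\ref{app:small}).
\item For additive $f$ there is a $3$-competitive policy under which every hired agent works (Appendix~\ref{app:additive}). The previous bound was $20$, and the lower bound is $9/4$~\cite{DFGK26}. With Main Result~2, this separates additive from coverage rewards.
\item The model lets the principal select the equilibrium. If costs are positive, a ratio of $6.5$ is achievable even in her worst pure equilibrium (Appendix~\ref{app:worst}).
\end{itemize}

We do not determine the exact competitive ratio. Also, our results concern information rather than computation: the policies use the distribution of the offline optimum, and we make no claim about running time.

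\subsection{Our Techniques}

The policy of~\cite{DFGK26} hires greedily, and pays each agent twice what the current team would require. Its analysis conditions on the benchmark being close to its mean. We instead imitate the prophet, and argue entirely in expectation.

Split the reward of the prophet's team among its members, giving each member its marginal contribution $a_i$ to its predecessors. Submodularity implies that any set $R$ can push the members' marginals below these values by a total of at most $f(R)$. We hire an independent sample of the prophet's agents and use this fact twice. Applied to the hired agents, it shows that they have high reward. Applied to the working agents, it shows that little of this reward is lost to shirking.

The second step is where random payments help. Suppose that agent $i$ is offered $\kappa\cdot c_i/a_i$, and that its marginal contribution to the working set is $m$. It shirks only if $\kappa\le a_i/m$, and the reward lost is then at most $m$. If $\kappa$ is uniform on $[1,1+\sigma]$, the expected loss is at most $(a_i-m)^+/\sigma$. This is proportional to the quantity that we know how to sum. The calculation requires $m$ to be independent of $\kappa$. We arrange this by analyzing the equilibrium that maximizes the potential of the game, which does not change when a shirking agent is deleted.

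The remaining loss comes from the correlation between payments and reward, which matters only for individually valuable agents. A single-agent threshold policy lets us truncate their values, and adds $1$ to the competitive ratio.

In the lower bound, the prophet finds a team without any overlap, while the agents available to an online policy overlap like independent random sets. This lowers the online reward and raises the online payments at the same time.

\subsection{Related Work}

\paragraph{Online Contracts.}
The closest work is~\cite{DFGK26}. Besides the model, we take three ideas from it: choosing between a single-agent policy and a team policy, overpaying while tolerating some shirking, and ending a hard instance with a rare agent who demands almost the entire reward. That paper also proves that no constant ratio is possible for XOS rewards, or for submodular rewards if every hired agent must work.

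\paragraph{Combinatorial Multi-Agent Contract Design.}
The offline problem is due to D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK23}, building on~\cite{BFN06}. For submodular rewards, Feldman, Schlesinger and Shani~\cite{FSS26} recently improved the polynomial-time approximation ratio to $3.287$ with demand queries and $6.128$ with value queries. Those bounds concern computation on a known set of agents, and are not comparable to ours. The potential function of the game appears in~\cite{DDPP24}, and scaling up a contract to control its equilibria appears in the Doubling Lemma of~\cite{DEFK25}.

\paragraph{Prophet Inequalities and Submodular Optimization.}
Our single-agent policy is the standard threshold rule; see~\cite{SC84,KW12}. The bound on the reward of the hired set is a weighted version of the Poisson argument of~\cite{CCPV07}, with exponential weights as in distorted continuous greedy~\cite{Fel18}. Choosing a distribution that makes a loss linear in an unknown threshold is familiar from the smoothness analysis of first-price auctions~\cite{ST13}. Our hard instance combines the disjoint columns of~\cite{BIK07}, which~\cite{DFGK26} use for XOS rewards, with the partition systems of Feige~\cite{Fei98}.

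\section{Model and Preliminaries}

\subsection{Online model and timeline}

An instance consists of a monotone function $f:2^{[n]}\to\mathbb{R}_{\ge0}$ with $f(\emptyset)=0$, costs $c_i\ge0$, and activation probabilities $p_i$, all known to the principal. Scaling $f$ and the costs by a common factor changes neither the equilibria nor the competitive ratio, so we do not insist on $f\le1$. We write $f_i=f(\{i\})$, $f(i\mid S)=f(S\cup\{i\})-f(S)$, and $y^+=\max\{y,0\}$.

Let $A$ be the random set of active agents. On the arrival of $i$, the principal learns whether $i\in A$, and if so irrevocably offers a contract $\alpha_i\in[0,1]$. A set $S\subseteq A$ is an \emph{equilibrium} if
\[
\alpha_i f(i\mid S\setminus\{i\})\ge c_i\quad\text{for } i\in S,
\qquad
\alpha_i f(i\mid S)\le c_i\quad\text{for } i\in A\setminus S .
\]
The principal receives $(1-\sum_{i\in A}\alpha_i)f(S)$ for the equilibrium $S$ that she prefers, and $ALG$ denotes the expectation of this utility. The benchmark is
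\[
OPT=\E\Big[\max_{S\subseteq A}g(S)\Big],
\qquad
g(S)=\Big(1-\sum_{i\in S}\frac{c_i}{f(i\mid S\setminus\{i\})}\Big)f(S).
\]
Here $0/0=0$, and $g(S)=-\infty$ if a member of positive cost has marginal zero. A policy is $\theta$-competitive if $OPT\le\theta\cdot ALG$ on every instance. It is \emph{safe} if the agents with positive contracts always form an equilibrium.

\subsection{Classes of reward functions}

The function $f$ is \emph{submodular} if $f(i\mid S)\ge f(i\mid S')$ whenever $S\subseteq S'$. It is a \emph{coverage} function if the agents are subsets of a finite weighted universe and $f(S)$ is the weight of their union. It is \emph{additive} if $f(S)=\sum_{i\in S}f_i$. Additive functions are coverage functions, and coverage functions are submodular. All reward functions in this paper are submodular.

\subsection{Toolbox}

Throughout, $v\ge0$ is the unique solution of
\begin{equation}\label{eq:v}
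v=\sum_i p_i\,(f_i-c_i-v)^+ .
\end{equation}
The \emph{threshold policy} offers $c_i/f_i$ to the first active agent with $f_i-c_i>v$, and offers zero to everyone else.

\begin{lemma}\label{lem:threshold}
In any arrival order, the threshold policy has expected utility at least $v$.
\end{lemma}
\begin{proof}
If agent $i$ is chosen, then $\{i\}$ is an equilibrium with utility $f_i-c_i$. Let $P$ be the probability that no active agent passes the threshold. An active agent that passes is chosen whenever no other active agent passes. The latter event is independent of its own activation and has probability at least $P$. So the expected utility is at least $(1-P)v+P\sum_ip_i(f_i-c_i-v)^+=v$.
\end{proof}

\begin{lemma}[Mecke equation; see {\cite[Chapter 4]{LP17}}]\label{lem:mecke}
Let $T$ be a Poisson point process with a finite non-atomic intensity measure $\mu$. For every measurable $\psi\ge0$,
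\[
\E\Big[\sum_{z\in T}\psi(z,T\setminus\{z\})\Big]=\int\E[\psi(z,T)]\,d\mu(z).
\]
\end{lemma}

\section{\boldmath A Competitive Ratio of $4.7$ for Submodular $f$}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For submodular $f$ there is a $4.7$-competitive online policy. It does not need to know the arrival order.
\end{theorem}

Section~\ref{sec:benchmark} summarizes the prophet's behavior by a fractional solution. Section~\ref{sec:team} turns this solution into a family of online policies and bounds their utility. Section~\ref{sec:parameters} selects one of these policies and proves the theorem.

\subsection{Decomposing the Benchmark}\label{sec:benchmark}

For every realization $A$, fix an inclusion-minimal maximizer $S^\star\subseteq A$ of $g$. For $i\in S^\star$ let
\[
a_i=f\big(i\mid S^\star\cap[i-1]\big),\qquad r_i=\frac{c_i}{a_i},\qquad\text{and let}\qquad u=1-\sum_{i\in S^\star}r_i .
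\]
The indexing need not agree with the arrival order. Submodularity gives $f_i\ge a_i\ge f(i\mid S^\star\setminus\{i\})$. The last quantity is positive, since otherwise $c_i=0$ and deleting $i$ would not decrease $g$. Hence
\begin{equation}\label{eq:split}
g(S^\star)\le u f(S^\star)=\sum_{i\in S^\star}u\,a_i .
\end{equation}
By minimality, either $S^\star=\emptyset$ or $g(S^\star)>0$. In both cases $0<u\le1$. In particular, at most one member of $S^\star$ is \emph{heavy}, meaning that $r_i>1/2$.

A \emph{proposal} is a pair $e=(i,a)$ with $c_i/a\le1/2$ such that the event $\{i\in S^\star,\ a_i=a\}$ has positive probability. There are finitely many proposals. We write $i_e=i$, $a_e=a$ and $r_e=c_i/a$, and define
\[
Z=\max\{\E[u],\tfrac12\},\qquad
x_e=\frac1Z\,\E\big[u\cdot\one[i\in S^\star,\ a_i=a]\big],\qquad
B=\sum_e x_er_e .
\]
Since $u\le1-r_i$ for $i\in S^\star$, and since $i\in S^\star$ only if $i$ is active, every agent $i$ satisfies
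\begin{equation}\label{eq:supply}
\sum_{e:\,i_e=i}\frac{x_e}{1-r_e}\le\frac{p_i}{Z}\le2p_i .
\end{equation}

The next lemma limits the harm that any one set can do to the proposals.

\begin{lemma}[Overlap Lemma]\label{lem:overlap}
For every $R\subseteq[n]$, we have $\sum_e x_e\big(a_e-f(i_e\mid R)\big)^+\le f(R)$.
\end{lemma}
\begin{proof}
Fix a realization, and let $a_i'=f\big(i\mid R\cup(S^\star\cap[i-1])\big)$. By submodularity, $a_i'\le\min\{a_i,f(i\mid R)\}$. Therefore
\[
\sum_{i\in S^\star}\big(a_i-f(i\mid R)\big)^+\le\sum_{i\in S^\star}(a_i-a_i')=f(S^\star)-f(S^\star\cup R)+f(R)\le f(R).
\]
Multiply by $u/Z$, take expectations, and use $\E[u]\le Z$.
\end{proof}

If $v=0$ then $OPT=0$, by \eqref{eq:v}, \eqref{eq:split} and $ua_i\le(1-r_i)a_i\le f_i-c_i$. So we assume $v>0$. We will always compare $v$ with the guarantee of a team policy, and scale the instance so that the larger of the two equals $1$. In these units, define the truncated values
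\[
\hat a_e=\min\Big\{a_e,\frac1{1-r_e}\Big\},\qquad h=\sum_ex_e\hat a_e .
\]

\begin{lemma}\label{lem:benchmark}
We have $B\le1-Z$. If $v\le1$, then $OPT\le1+Z\big(h+4(1-Z-B)\big)$. In particular, if $v\le1$ and $h\le h_0+\lambda B$ for some $\lambda\ge4$, then
\[
OPT\le1+Z\big(h_0+\lambda(1-Z)\big).
\]
\end{lemma}
\begin{proof}
Fix a realization. Let $L$ be the sum of $r_i$ over the members of $S^\star$ that are not heavy. Let $\zeta=u/(1-r_j)\in(0,1]$ if there is a heavy member $j$, and let $\zeta=0$ otherwise. Define the concave function $\chi$ by $\chi(y)=1/4$ for $y\le1/2$ and $\chi(y)=y(1-y)$ for $y\ge1/2$. We claim that
\[
uL+\zeta/4\le\chi(u).
\]
Without a heavy member, the left side is $u(1-u)$. With one, we have $u<1/2$ and $uL=(1-r_j)^2\zeta(1-\zeta)\le\zeta(1-\zeta)/4$, so the left side is at most $(2\zeta-\zeta^2)/4\le1/4$. This proves the claim. Jensen's inequality now gives
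\begin{equation}\label{eq:budget}
ZB+\E[\zeta]/4\le\chi(\E[u])=Z(1-Z),
\end{equation}
and so $B\le1-Z$.

For $i\in S^\star$ let $\hat a_i=\min\{a_i,1/(1-r_i)\}$. Then
\[
u(a_i-\hat a_i)\le(1-r_i)(a_i-\hat a_i)=(a_i-c_i-1)^+\le(f_i-c_i-v)^+ .
\]
A heavy member $j$ has $u\hat a_j\le\zeta$. Taking expectations in \eqref{eq:split} and using \eqref{eq:v}, we get $OPT\le v+Zh+\E[\zeta]$. It remains to bound $\E[\zeta]$ by \eqref{eq:budget}.
\end{proof}

\subsection{Incentivizing a Team of Agents}\label{sec:team}

An \emph{offer} is a pair $z=(e,s)$ consisting of a proposal $e$ and a \emph{mark} $s\ge0$. We write $s_z=s$, $i_z=i_e$ and $a_z=a_e$. The mark determines how much we overpay.

\begin{definition}[Plan]
A plan consists of a continuous multiplier $\kappa:[0,\infty)\to[1,\infty)$ and a measurable rate $\rho_e:[0,\infty)\to[0,\infty)$ of bounded support for each proposal $e$, such that
\begin{align}
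\rho_e(s)\,\big(1-\kappa(s)r_e\big)^+&\le1&&\text{for all $e$ and $s$,}\tag{P1}\label{eq:P1}\\
\Lambda_i:=\sum_{e:\,i_e=i}x_e\int_0^\infty\rho_e(s)\,ds&\le p_i&&\text{for all $i$.}\tag{P2}\label{eq:P2}
\end{align}
\end{definition}

Given a plan, the offer $z=(e,s)$ has \emph{share} $\beta_z=\kappa(s)r_e$ and \emph{price} $q_z=a_e/\kappa(s)>0$. Since $\beta_zq_z=c_{i_z}$, an agent who holds this share is willing to work if its marginal is at least $q_z$, and is willing to shirk if its marginal is at most $q_z$. Let $\mu$ be the measure on offers with density $x_e\rho_e(s)\,ds$, and let $b=\int\beta_z\,d\mu(z)$.

\paragraph{The team policy.}
When an active agent $i$ arrives, do the following.
\begin{enumerate}
\item With probability $(1-e^{-\Lambda_i})/p_i$, draw a set $T_i$ from the Poisson process with intensity $\mu$ on the offers of agent $i$, conditioned on being nonempty. Otherwise let $T_i=\emptyset$.
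\item If $T_i\ne\emptyset$, let $z\in T_i$ have the lowest price, and set $\alpha_i=\beta_z$, unless this raises the total of all contracts above $1$. In every other case set $\alpha_i=0$.
\end{enumerate}

The probability in the first step is at most $1$ by \eqref{eq:P2}. Put $T_i=\emptyset$ for inactive agents. The sets $T_i$ are then independent, and $T_i$ is nonempty with probability $1-e^{-\Lambda_i}$. So $T=\bigcup_iT_i$ is a Poisson process with intensity $\mu$, whatever the arrival order.

We apply $f$ to a set of offers by applying it to their agents. This extension is still monotone and submodular. Let
\[
U(T)=\Big(1-\sum_{z\in T}\beta_z\Big)^+,
\qquad
\Gamma=\int e^{-s_z}\,a_z\,(1-b-\beta_z)^+\,d\mu(z).
\]
The principal always keeps at least a $U(T)$ fraction of the reward. If $U(T)>0$, the exception in the second step never occurs.

\begin{proposition}\label{prop:team}
If $\kappa(s)=1+s/\ell$ for some $\ell>0$, then the team policy has expected utility at least $\Gamma/(1+\ell)$.
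\end{proposition}

We prove the proposition through three lemmas. The first replaces a sum over the sampled offers by a sum over all proposals, to which the Overlap Lemma applies.

\begin{lemma}\label{lem:transfer}
For every plan and every measurable $\psi\ge0$,
\[
\E\Big[U(T)\sum_{z\in T}\psi(z,T\setminus\{z\})\Big]\le\E\Big[U(T)\sum_ex_e\int_0^\infty\psi\big((e,s),T\big)\,ds\Big].
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mecke}, the left side equals $\int\E[(U(T)-\beta_z)^+\psi(z,T)]\,d\mu(z)$. As $0\le U(T)\le1$, we have $(U(T)-\beta_z)^+\le(1-\beta_z)^+U(T)$. Now apply \eqref{eq:P1}.
\end{proof}

Next we bound the reward that the sampled agents would generate if all of them worked.

\begin{lemma}\label{lem:hired}
For every plan, $\E[U(T)f(T)]\ge\Gamma$.
\end{lemma}
\begin{proof}
Let $T_{>s}$ consist of the offers in $T$ with mark above $s$, and let $m_z=f(i_z\mid T_{>s_z})$. The marks are almost surely distinct, so $f(T)=\sum_{z\in T}m_z$ and $f(T_{>s})=\sum_{z\in T_{>s}}m_z$. It follows that
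\begin{equation}\label{eq:telescope}
f(T)=\sum_{z\in T}e^{-s_z}m_z+\int_0^\infty e^{-s}f(T_{>s})\,ds .
\end{equation}
Apply Lemma~\ref{lem:transfer} with $\psi(z,T)=e^{-s_z}\big(a_z-f(i_z\mid T_{>s_z})\big)^+$, and then Lemma~\ref{lem:overlap} to the agents of $T_{>s}$, for each $s$. This gives
\[
\E\Big[U(T)\sum_{z\in T}e^{-s_z}(a_z-m_z)^+\Big]\le\E\Big[U(T)\int_0^\infty e^{-s}f(T_{>s})\,ds\Big].
\]
Combining this with \eqref{eq:telescope} and $m_z+(a_z-m_z)^+\ge a_z$,
\begin{align*}
\E[U(T)f(T)]&\ge\E\Big[U(T)\sum_{z\in T}e^{-s_z}a_z\Big]\\
&=\int e^{-s_z}a_z\,\E\Big[\Big(1-\beta_z-\sum_{z'\in T}\beta_{z'}\Big)^+\Big]\,d\mu(z)&&\text{(Lemma~\ref{lem:mecke})}\\
&\ge\Gamma&&\text{(Jensen).}\qedhere
\end{align*}
\end{proof}

It remains to account for shirking. Let $D(T)$ be a \emph{demand set}, that is, a subset $D\subseteq T$ that maximizes $f(D)-\sum_{z\in D}q_z$.

\begin{lemma}\label{lem:working}
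If $\kappa(s)=1+s/\ell$, then $\E[U(T)f(T)]\le(1+\ell)\,\E[U(T)f(D(T))]$.
\end{lemma}
\begin{proof}
Given the number of sampled offers of each proposal, the prices are independent and have continuous distributions. So the demand set is almost surely unique. If $z\in T\setminus D(T)$, uniqueness gives $D(T\setminus\{z\})=D(T)$, and optimality gives $f(i_z\mid D(T))\le q_z$. Define
\[
\psi(z,T)=f(i_z\mid D(T))\cdot\one\big[f(i_z\mid D(T))\le q_z\big].
\]
By submodularity and the two facts above,
\begin{equation}\label{eq:loss}
f(T)-f(D(T))\le\sum_{z\in T\setminus D(T)}f(i_z\mid D(T))\le\sum_{z\in T}\psi(z,T\setminus\{z\}).
\end{equation}
Now fix $T$ and a proposal $e$, and let $m=f(i_e\mid D(T))$. If $m>0$, the condition $m\le a_e/\kappa(s)$ is equivalent to $s\le\ell(a_e/m-1)$. Hence
\[
\int_0^\infty\psi\big((e,s),T\big)\,ds=m\cdot\ell\,(a_e/m-1)^+=\ell\,(a_e-m)^+ .
\]
If $m=0$, the integral vanishes. By Lemma~\ref{lem:overlap}, the sum of these integrals, weighted by $x_e$, is at most $\ell f(D(T))$. Multiplying \eqref{eq:loss} by $U(T)$ and applying Lemma~\ref{lem:transfer} completes the proof.
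\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:team}]
We show that the principal's utility is at least $U(T)f(D(T))$. Her utility is never negative, so suppose $U(T)>0$. Then every agent with $T_i\ne\emptyset$ holds the share of its cheapest offer. A demand set contains at most one offer of each agent, namely the cheapest. Let $W$ be the set of agents of $D(T)$.

By optimality of $D(T)$, each member of $W$ has marginal at least its price. Each other agent with $T_i\neq\emptyset$ has marginal at most its price. The remaining agents have contract zero and are willing to shirk. So $W$ is an equilibrium, and it gives the principal at least $U(T)f(D(T))$. Lemmas~\ref{lem:hired} and~\ref{lem:working} now imply the claim.
\end{proof}

\subsection{Choosing the Plan}\label{sec:parameters}

We take $\ell=1/3$, so that $\kappa(s)=1+3s$. Call a proposal \emph{cheap} if $r_e\le0.21$. Let $t(r)=\frac12-\frac45r$, and set
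\[
\rho_e(s)=\begin{cases}\dfrac1{1-\kappa(s)r_e}&\text{if $e$ is cheap and $s\le t(r_e)$,}\\[2mm]0&\text{otherwise.}\end{cases}
\]
Every sampled offer thus overpays by a factor between $1$ and $5/2$. For $r\in[0,0.21]$ define
\[
C(r)=\int_0^{t(r)}\frac{\kappa(s)\,ds}{1-\kappa(s)r},\qquad
I(r)=\int_0^{t(r)}\frac{e^{-s}\kappa(s)\,ds}{1-\kappa(s)r},\qquad
\eta(r)=\frac{e^{-t(r)}-e^{-1/2}}{r(1-r)},
\]
where $\eta(0)$ is defined by continuity. The following estimate is proved in Appendix~\ref{app:calculus}.

\begin{lemma}\label{lem:calculus}
For all $r\in[0,0.21]$ and $\omega\in[9/16,1]$,
\[
C(r)\le\frac78\qquad\text{and}\qquad\frac43C(r)+\omega\,\eta(r)+(1-\omega)\frac{I(r)}{1-r}\le1.766 .
\]
\end{lemma}

Condition \eqref{eq:P1} holds by construction. For a cheap proposal with $r_e=r$, we have $\rho_e=1+r\kappa\rho_e$ on $[0,t(r)]$. Hence
\[
\int_0^\infty\rho_e(s)\,ds=t(r)+rC(r)\le\frac12+\frac{3r}{40}\le\frac1{2(1-r)},
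\]
and \eqref{eq:P2} follows from \eqref{eq:supply}. The same identity gives
\[
J(r):=\int_0^\infty e^{-s}\rho_e(s)\,ds=1-e^{-t(r)}+rI(r).
\]

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run the threshold policy if $v\ge\frac34\Gamma$, and the team policy with the plan above otherwise. Scale the instance so that $\max\{v,\frac34\Gamma\}=1$. Lemma~\ref{lem:threshold} and Proposition~\ref{prop:team} give $ALG\ge1$ in every arrival order. We show that $OPT\le4.7$.

Below, $\sum'$ ranges over the cheap proposals. Let
\[
G=\sum\nolimits'x_e\hat a_eJ(r_e),\qquad Q=\sum\nolimits'x_e\hat a_er_eI(r_e),\qquad\omega=\frac{1+7Z}8\in\Big[\frac9{16},1\Big].
\]
By Lemmas~\ref{lem:benchmark} and~\ref{lem:calculus}, we have $b=\sum'x_er_eC(r_e)\le\frac78(1-Z)$, and so $\omega\le1-b$. Since $a_e\ge\hat a_e$, the definition of $\Gamma$ gives $(1-b)G-Q\le\Gamma\le\frac43$. Multiplying by $\omega/(1-b)\le1$,
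\begin{equation}\label{eq:linear}
\omega G-Q\le\frac43\cdot\frac{\omega}{1-b}=\frac43\Big(\omega+\frac{\omega b}{1-b}\Big)\le\frac43(\omega+b).
\end{equation}
Let $\gamma=1-e^{-1/2}$. For a cheap proposal with $r_e=r$,
\begin{align*}
\omega\gamma\,\hat a_e&=\hat a_e\big(\omega J(r)-rI(r)\big)+\hat a_e\Big(\omega\big(e^{-t(r)}-e^{-1/2}\big)+(1-\omega)\,rI(r)\Big)\\
&\le\hat a_e\big(\omega J(r)-rI(r)\big)+r\Big(1.766-\frac43C(r)\Big),
\end{align*}
where we used $\hat a_e\le1/(1-r)$ and Lemma~\ref{lem:calculus}. Sum with weights $x_e$ and apply \eqref{eq:linear}. The two terms $\frac43b$ cancel, leaving
\[
\sum\nolimits'x_e\hat a_e\le\frac4{3\gamma}+\frac{1.766}{\gamma\omega}\sum\nolimits'x_er_e\le3.389+\frac{4.49}{\omega}\sum\nolimits'x_er_e .
\]
A proposal that is not cheap has $0.21<r_e\le\frac12$, so $\hat a_e\le r_e/(0.21\cdot0.79)\le6.03\,r_e$. Altogether, $h\le3.389+\lambda B$ for $\lambda=\max\{6.03,\,4.49/\omega\}$. By Lemma~\ref{lem:benchmark}, it suffices to check that
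\[
Z\big(3.389+\lambda(1-Z)\big)\le3.7 .
\]
If $\lambda=6.03$, the left side is at most $9.419^2/24.12<3.68$. If $\lambda=4.49/\omega=35.92/(1+7Z)$, the inequality is equivalent to
\[
12.197\,Z^2-13.409\,Z+3.7\ge0 .
\]
This holds for all $Z$, because $13.409^2<180<4\cdot12.197\cdot3.7$.
\end{proof}

\section{\boldmath A Lower Bound of $3.3$ for Coverage $f$}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is an instance with coverage $f$ and a known arrival order on which every online policy satisfies $OPT>3.3\cdot ALG$.
\end{theorem}

\paragraph{Construction.}
Fix a large integer $k$, and let $p=k^{-3}$, $N=kp^{-k}$ and $\nu=0.2888$. The \emph{regular} agents form $N$ columns $C_1,\dots,C_N$ of $k$ agents each. Give the universe $[k]^N$ uniform weights of total $1$, and let the $m$-th agent of column $j$ cover the vectors whose $j$-th coordinate is $m$. A set $S$ of regular agents then has reward
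\[
f(S)=1-\prod_{j=1}^N\Big(1-\frac{|S\cap C_j|}{k}\Big).
\]
Each regular agent has cost $c=1/(3(k-1)^2)$. The regular agents arrive in any fixed order, followed by one \emph{special} agent. It covers a separate element of weight $M=3k\nu/p$ and has cost $(1-\frac1{3k})M$. Every agent is active with probability $p$.

\begin{proposition}\label{prop:prophet}
As $k\to\infty$, we have $OPT\ge\nu+\frac23-o(1)$. Without the special agent, $OPT\ge\frac23-o(1)$.
\end{proposition}
\begin{proof}
With probability $1-(1-p^k)^N\ge1-e^{-k}$, some column is entirely active. Its reward is $1$ and each member has marginal $1/k$, so it yields utility $1-k^2c=\frac23-o(1)$. When the special agent is active, the prophet can instead hire it alone, for utility $M/(3k)=\nu/p$. This happens with probability $p=o(1)$.
\end{proof}

\paragraph{Online Policies.}
An online policy will almost never employ two agents of the same column. We first bound the utility of teams that contain no such pair.

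\begin{lemma}\label{lem:distinct}
If an equilibrium consists of regular agents from distinct columns, the principal's utility in it is at most $\nu$.
\end{lemma}
\begin{proof}
Suppose that $m$ agents work, and let $t=-m\ln(1-1/k)\le m/(k-1)$. The reward is $1-e^{-t}$, and each worker has marginal $e^{-t}/(k-1)$. The contracts therefore sum to at least $mc(k-1)e^t\ge te^t/3$. So the utility is at most
\[
\varphi(t)=\Big(1-\frac{te^t}3\Big)(1-e^{-t})=1-e^{-t}-\frac{t(e^t-1)}3 .
\]
This function is concave on $[0,\infty)$. We have $\varphi(0.55)<0.28863$, $0<\varphi'(0.55)<0.015$ and $\varphi'(0.56)<0$. Hence its maximum is less than $0.28863+0.00015<\nu$.
\end{proof}

\begin{proposition}\label{prop:online}
With or without the special agent, every online policy has $ALG\le\nu+3/k$.
\end{proposition}
\begin{proof}
Call a contract to a regular agent \emph{serious} if it is at least $1/(3k)$. Marginals of regular agents are at most $1/k$, so such an agent works only under a serious contract. The special agent works only under a contract of at least $1-1/(3k)$. Let $\mathcal{E}$ be the event that the policy offers a serious contract.

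If $\mathcal{E}$ fails, only the special agent can work, and the utility is at most $\nu/p$ when it does. Its activation is independent of $\mathcal{E}$, since it arrives last. So this case contributes at most $(1-\Pr[\mathcal{E}])\nu$ to $ALG$.

Say that a \emph{collision} occurs if, for one of the first $3k$ serious contracts, a later agent in the recipient's column is active. When a contract is offered, the activations of later agents are independent of the history. By a union bound, a collision has probability at most $3k\cdot kp=3/k$.

Now suppose that $\mathcal{E}$ holds. If the special agent works, or if there are at least $3k$ serious contracts, then the contracts sum to at least $1$ and the utility is not positive. Otherwise the utility is at most $1$. If in addition there is no collision, the workers lie in distinct columns, and the utility is at most $\nu$ by Lemma~\ref{lem:distinct}. So this case contributes at most $\Pr[\mathcal{E}]\nu+3/k$.
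\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The ratio between the bounds of Propositions~\ref{prop:prophet} and~\ref{prop:online} tends to $1+2/(3\nu)>3.308$ as $k\to\infty$.
\end{proof}

\appendix

\section{Proof of the Numerical Estimate}\label{app:calculus}

\begin{proof}[Proof of Lemma~\ref{lem:calculus}]
We bound $C$, $I$ and $\eta$ by polynomials, and then combine the bounds.

\medskip\noindent\textbf{Bounding $C$.}
Let $K=\kappa(t(r))=2.5-2.4r$. Changing variables,
\[
3C(r)=\int_1^K\frac{y\,dy}{1-yr}=\frac{K^2-1}2+r\,\frac{K^3-1}3+r^2\,\frac{K^4-1}4+r^3\int_1^K\frac{y^4\,dy}{1-yr}.
\]
The first three terms sum to
\[
2.625-1.125r-2.604375r^2-23.1r^3+49.392r^4-34.56r^5+8.2944r^6,
\]
which is at most $2.625-1.125r-2.6r^2-r^3(23.1-49.4r)$.

Next, $K^2+7Kr=6.25+5.5r-11.04r^2<7$, so $K^2/(1-Kr)<7$. The last integral is therefore at most $K^5/(5(1-Kr))\le1.4K^3$. We have $1.4K^3\le23.1-49.4r$ at $r=0$ and at $r=0.21$. By convexity of $K^3$, the same holds in between. Thus
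\[
C(r)\le0.875-0.375r-0.86r^2\le\tfrac78 .
\]

\noindent\textbf{Bounding $I$ and $\eta$.}
The function $e^{-s}$ decreases in $s$, while $\kappa(s)/(1-\kappa(s)r)$ increases. Chebyshev's integral inequality gives
\[
\frac{I(r)}{1-r}\le C(r)\,\xi(r),\qquad\text{where}\quad\xi(r)=\frac{1-e^{-t(r)}}{t(r)(1-r)} .
\]
We can write
\[
\xi(r)=\frac1{1-r}\int_0^1e^{-t(r)y}\,dy,\qquad\eta(r)=\frac{0.8\,e^{-1/2}}{1-r}\int_0^1e^{0.8ry}\,dy .
\]
Each is a product of positive, increasing, convex functions of $r$, and so is convex. At the endpoints, $\xi(0)<0.787$, $\xi(0.21)<1.078$, $\eta(0)<0.486$ and $\eta(0.21)<0.669$. Hence
\[
\xi(r)\le0.787+1.39r,\qquad\eta(r)\le0.486+0.88r .
\]

\noindent\textbf{Combining the bounds.}
The expression in the lemma is affine in $\omega$, so it suffices to check the two extreme values. At $\omega=1$ it is at most $\frac76-0.5r+0.486+0.88r<1.74$. At $\omega=9/16$ it is at most
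\begin{align*}
C(r)\Big(\frac43+\frac7{16}\xi(r)\Big)+\frac9{16}\eta(r)
&\le(0.875-0.375r-0.86r^2)(1.678+0.609r)+0.2734+0.495r\\
&\le1.742+0.4r-1.67r^2\\
&\le1.742+\frac{0.16}{6.68}<1.766 .\qedhere
\end{align*}
\end{proof}

\section{Sharper Bounds for Small Agents}\label{app:small}

Call an instance \emph{$\eps$-small} if $f_i\le\eps\cdot OPT$ for every agent $i$.

\begin{theorem}
Let $\eps>0$. Every $\eps$-small submodular instance admits an online policy with $ALG\ge(\frac1{3.2}-\eps)OPT$. There is an $\eps$-small coverage instance on which every online policy has $OPT>2.3\cdot ALG$.
\end{theorem}
\begin{proof}
For the lower bound, take the instance of Section~\ref{sec:lower} without the special agent. It has $f_i=1/k$, so it is $\eps$-small for large $k$. The ratio between the bounds of Propositions~\ref{prop:prophet} and~\ref{prop:online} tends to $2/(3\nu)>2.308$.

For the upper bound, let $\ell=Z/2$, $t=0.8Z$, $\kappa(s)=1+s/\ell$, and $\rho_e(s)=\one[s\le t]$ for every proposal. This is a plan by \eqref{eq:supply}. The average of $\kappa$ on $[0,t]$ is $1.8$, so $b=1.8tB\le1.44Z(1-Z)\le0.36$.

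Let $H=\sum_ex_ea_e$. The prophet uses at most one heavy agent, so \eqref{eq:split} gives $ZH\ge(1-\eps)OPT$. By Proposition~\ref{prop:team} and $a_e\le\eps\cdot OPT$,
\[
ALG\ge\frac{(1-e^{-t})(1-b)}{1+\ell}\,H-0.36\,\eps\cdot OPT .
\]
The standard inequality $t/(1-e^{-t})\le1+t/2+t^2/12$, together with $Z\le1$, gives
\[
\frac{(1+\ell)\,t}{1-e^{-t}}\le1+0.9Z+0.28Z^2\le2.56\big(1-1.44Z(1-Z)\big)\le2.56(1-b).
\]
The middle step holds because $3.4064Z^2-4.5864Z+1.56$ has negative discriminant. So the coefficient of $H$ is at least $t/2.56=Z/3.2$. We conclude that $ALG\ge\big(\frac{1-\eps}{3.2}-0.36\eps\big)OPT\ge\big(\frac1{3.2}-\eps\big)OPT$.
\end{proof}

\section{\boldmath A Competitive Ratio of $3$ for Additive $f$ via Safe Policies}\label{app:additive}

\begin{theorem}
For additive $f$ there is a $3$-competitive safe policy.
\end{theorem}
\begin{proof}
Here $a_i=f_i$, so each agent has at most one proposal. For each proposal $e$, select agent $i_e$ independently with overall probability $Zx_e$. This can be done online by \eqref{eq:supply}. Offer $r_e$ to each selected agent, unless the total would exceed $1$. All agents who receive such an offer are willing to work, so the policy is safe. The threshold policy is safe as well.

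Let $b=ZB\le1/4$. Given that an agent is selected, the expected total share of the other selected agents is at most $b$. By Jensen's inequality and $\hat a_e\le2$, the expected utility is at least
\[
\Gamma':=\sum_eZx_ea_e(1-b-r_e)^+\ge(1-b)Zh-2b .
\]
Run this policy if $\Gamma'>v$ and the threshold policy otherwise, and scale so that $\max\{v,\Gamma'\}=1$. Then $Zh\le(1+2b)/(1-b)\le1+4b$, that is, $h\le1/Z+4B$. Lemma~\ref{lem:benchmark} gives $OPT\le2+4Z(1-Z)\le3$.
\end{proof}

\section{A Guarantee for Every Equilibrium}\label{app:worst}

\begin{theorem}
For submodular $f$ and positive costs, there is a policy that is $6.5$-competitive even if the agents always play the principal's worst pure equilibrium.
\end{theorem}
\begin{proof}
Take $\kappa\equiv2$. Let $\rho_e(s)=\one[s\le1/3]$ if $r_e\le1/3$, and let $\rho_e\equiv0$ otherwise. This is a plan by \eqref{eq:supply}.

Suppose $U(T)>0$, and let $W$ be any equilibrium. As costs are positive, $W$ contains only agents of $T$. Let $z$ be the cheapest offer of an agent of $T$ that is outside $W$. Then $f(i_z\mid T\setminus\{z\})\le f(i_z\mid W)\le a_z/2$, and so $f(i_z\mid W)\le a_z-f(i_z\mid T\setminus\{z\})$. By submodularity,
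\[
f(T)-f(W)\le\sum_{z\in T}\big(a_z-f(i_z\mid T\setminus\{z\})\big)^+ .
\]
Apply Lemma~\ref{lem:transfer} with $\psi(z,T)=\one[s_z\le1/3]\,(a_z-f(i_z\mid T))^+$, and then Lemma~\ref{lem:overlap}. This gives $\E[U(T)(f(T)-f(W))]\le\frac13\E[U(T)f(T)]$. By Lemma~\ref{lem:hired}, the team policy earns at least $\frac23\Gamma$ under any equilibrium selection.

In the threshold policy, raise the contract of the chosen agent by $0.001(1-c_i/f_i)$. That agent then works in every equilibrium, and the policy earns at least $0.999v$. Run the team policy if $\frac23\Gamma>v$ and this policy otherwise, and scale so that $\max\{v,\frac23\Gamma\}=1$.

Let $h'$ and $B'$ be the parts of $h$ and $B$ that come from proposals with $r_e\le1/3$. These proposals have $\hat a_e\le3/2$, and $b=\frac23B'$. Hence
\[
1\ge\tfrac23(1-e^{-1/3})\Big(\big(1-\tfrac23B'\big)h'-3B'\Big),
\qquad\text{so}\qquad
h'\le F(B'),\quad\text{where }F(y)=\frac{5.3+3y}{1-2y/3}.
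\]
The other proposals have $\hat a_e\le4.5\,r_e$, and $F'>4.5$ on $[0,1/2]$. Therefore $h+4(1-Z-B)\le F(1-Z)$. With $y=1-Z$, Lemma~\ref{lem:benchmark} gives
\[
OPT\le1+(1-y)F(y)\le6.46 .
\]
The last inequality is equivalent to $3y^2-1.34y+0.16\ge0$, which holds because the discriminant is negative. Finally, $6.46/0.999<6.5$.
\end{proof}

\end{document}
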